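# When are stable operations and length functions local?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spirito proved that the derived sequence of a pre-Jaffard family yields families of overrings along which stable semistar operations and singular length functions decompose. We replace this sufficient condition by necessary and sufficient ones, drop the hypotheses of independence and compactness, and treat all length functions. The criterion is topological as soon as one of those two hypotheses holds. In particular, the localizations at the maximal ideals of an arbitrary domain $D$ are stable-preserving if and only if every nonzero quotient ring of $D$ has a primitive idempotent.

## 1. Introduction

Rings are commutative. Throughout, $R$ is a nonzero ring and $D$ is a domain with quotient field $K\ne D$.

For a flat ring epimorphism $R\to T$, let $\Delta_T$ be the image of $\operatorname{Spec}T$ in $\operatorname{Spec}R$. Put $M_T=M\otimes_RT$ and $I^T=\ker(R\to T/IT)$. A *cover* of $R$ is a family $\Theta$ of flat epimorphisms with $\bigcup_T\Delta_T=\operatorname{Spec}R$. Its *Zariski topology* has as a basis the sets $U(I)=\{T: IT=T\}$, for $I$ an ideal. "Compact" does not include "Hausdorff".

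The main examples are the complete families of flat overrings of $D$. Such a cover is *independent* if $\Delta_S\cap\Delta_T=\{(0)\}$ for $S\neq T$. It is *pre-Jaffard* if it is independent and compact and does not contain $K$. It is *stable-preserving* if
$$E^\star=\bigcap_{T\in\Theta}(ET)^\star$$
for every stable semistar operation $\star$ and every nonzero $D$-submodule $E$ of $K$.

A *length function* is a map $\ell:\operatorname{Mod}R\to[0,\infty]$ that vanishes on $0$, is additive on short exact sequences, and satisfies $\ell(M)=\sup\ell(N)$ over the finitely generated $N\subseteq M$. It is *singular* if its values lie in $\{0,\infty\}$. Put $(\ell\otimes T)(M)=\ell(M_T)$.

### Known results

* For a Jaffard family (a locally finite pre-Jaffard family), every length function with $\ell(D)=\infty$ equals $\sum_T\ell\otimes T$. Any family of flat overrings with this property is complete and independent [Sp1, Theorem 3.10, Proposition 3.12].
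* A pre-Jaffard family $\Theta$ has a descending derived sequence $(\Theta_\alpha)$, recalled in §6. Put $T_\alpha=\bigcap_{T\in\Theta_\alpha}T$, the empty intersection being $K$. The main theorem of [Sp2], Theorem 7.5, says that
$$\Theta^{(\alpha)}=(\Theta\setminus\Theta_\alpha)\cup\{T_\alpha\}$$
is stable-preserving. Hence singular length functions decompose along it. In particular $\Theta$ is stable-preserving if it is *sharp*, that is, if some $\Theta_\alpha$ is empty.
* The converse holds for the family $\{D_{\mathfrak m}\}$ of a one-dimensional Prüfer domain [Sp2, Proposition 8.8].
* Stable operations were later classified on Prüfer domains in which every set of minimal primes of an ideal is scattered [Sp3].

### New results

**Definition.** A nonempty family $\mathcal S$ of nonempty closed subsets of $\operatorname{Spec}R$ is *escaping* if, for all $Z\in\mathcal S$ and $T\in\Theta$, some $Z'\in\mathcal S$ satisfies $Z'\subseteq Z\setminus\Delta_T$. The cover $\Theta$ is *scattered* if it has no escaping family.

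A *torsion class* is a class of modules closed under submodules, quotients, extensions and direct sums. Length functions $\lambda_T$ on the rings $T\in\Theta$ are *compatible* if $\lambda_S$ and $\lambda_T$ always agree on $S\otimes_RT$-modules.

**Theorem A.** *For a cover $\Theta$ of $R$, consider the following conditions.*

1. *$\Theta$ is scattered.*
2. *For every torsion class $\mathcal T$ and module $M$, if $M_T\in\mathcal T$ for all $T\in\Theta$, then $M\in\mathcal T$.*
3. *For every proper ideal $I$ there is $T\in\Theta$ with $(I:_RI^T)\ne I$.*
4. *Restriction is a bijection from the length functions on $R$ onto the compatible families $(\lambda_T)_{T\in\Theta}$.*

*For overrings, (2) is equivalent to being stable-preserving. We always have $(1)\Rightarrow(2)\Leftrightarrow(3)\Leftrightarrow(4)$. If $\Theta$ is compact, or is an independent family of overrings, all four conditions are equivalent.*

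*If $\Theta$ is compact and the conditions fail, there are at least $2^{2^{\aleph_0}}$ singular length functions with the same restrictions to all $T\in\Theta$. For overrings, the same holds for stable semistar operations.*

**Theorem B.** *The cover $\{R_{\mathfrak m}:\mathfrak m\in\operatorname{Max}R\}$ satisfies these conditions if and only if every nonzero quotient ring of $R$ has a primitive idempotent. This holds in each of the following cases:*

* *$|\operatorname{Max}R|<2^{\aleph_0}$;*
* *$\operatorname{Max}R$ is a Noetherian space;*
* *the space of minimal primes of every proper ideal has an isolated point.*

For a general cover, scatteredness is exactly the version of (2) that survives base change.

**Theorem C.** *For any cover $\Theta$, the following are equivalent.*

* (i) *$\Theta$ is scattered.*
* (ii) *The rings $T\in\Theta$ generate the derived category $\mathbf D(R)$ as a localizing subcategory.*
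* (iii) *For every $R$-algebra $A$, the cover $\{A\otimes_RT\}$ of $A$ satisfies (2).*
* (iv) *The same holds for every polynomial ring $A$ over $R$, in any set of variables.*

Together, Theorems B and C determine when the $R_{\mathfrak m}$ generate $\mathbf D(R)$. For absolutely flat rings this was done by Stevenson [St1, St2]. Balchin, Gómez and Stevenson [BGS, Theorem 7.7] recently showed that the tensor-triangular local-to-global principle holds for $\mathbf D(R)$ exactly when the Hochster dual of $\operatorname{Spec}R$ is scattered. That principle concerns objects supported at single primes. It differs from generation by the $R_{\mathfrak m}$, which is automatic for local rings.

**Theorem D.**

* (a) *An independent cover $\Theta$ of $D$ is scattered if and only if $\ell=\sum_T\ell\otimes T$ for every length function with $\ell(D)=\infty$. In that case these functions correspond bijectively to the families $(\lambda_T)$ with all $\lambda_T(T)=\infty$.*
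* (b) *If $\Theta$ is pre-Jaffard, every $\Theta^{(\alpha)}$ is scattered.*
* (c) *If $\Theta$ is pre-Jaffard, its Zariski-compact subsets are the closed sets of a topology $\tau$, whose Cantor–Bendixson derivatives are the $\Theta_\alpha$. The family is stable-preserving if and only if $\Theta(d)=\{T:dT\ne T\}$ is a scattered subspace of $(\Theta,\tau)$ for every nonzero $d\in D$.*

Parts (a) and (b) recover Spirito's theorem and extend it to all length functions with $\ell(D)=\infty$. By (c), sharpness is also necessary when some nonzero $d\in D$ is a nonunit in every $T$.

The improvement is strict even for stable operations and pre-Jaffard families. Example 7.1 is a stable-preserving pre-Jaffard family with $\Theta^{(\alpha)}=\{D\}$ for all $\alpha$. Example 7.2 shows that compactness is not redundant in the definition of a pre-Jaffard family, a question raised in [Sp2, Remark 4.2]. Example 7.3 shows that $(2)\Rightarrow(1)$ fails for general covers.

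Our definition is a finite-play variant of Telgársky's topological game [Te]. Lemma 3.3 adapts the classical construction of irreducible maps.

## 2. Preliminaries

We use the following standard facts about a flat epimorphism $R\to T$ (see [La]).

* $N_T\cong N$ for every $T$-module $N$. Hence $-\otimes_RT$ kills the kernel and cokernel of $M\to M_T$.
* $\Delta_T$ is closed under generization.
* $M_T=0$ if and only if $\operatorname{Supp}M\cap\Delta_T=\emptyset$. In particular, $IT=T$ if and only if $V(I)\cap\Delta_T=\emptyset$.

Flat overrings are flat epimorphisms, and a family of them is complete exactly when it is a cover. For $x\in K$, we have $x\in T$ if and only if $T\in U((D:_Dx))$. Also, an equality $IT=T$ is witnessed by finitely many elements of $T$. So our topology is the usual Zariski topology on overrings.

Singular length functions correspond to torsion classes through $\ell\mapsto\{M:\ell(M)=0\}$. By [FH, Theorem 2.10], stable semistar operations correspond to localizing systems, that is, to torsion classes $\mathcal T\neq\operatorname{Mod}D$. Explicitly,
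$$x\in E^\star\iff (E+Dx)/E\in\mathcal T .$$
If $E$ is a module over an overring $T$, this is equivalent to $(E+Tx)/E\in\mathcal T$, because the latter module is a sum of quotients of $(E+Dx)/E$. Thus the restriction of $\star$ to $T$ depends only on which $T$-modules lie in $\mathcal T$.

**Lemma 2.1.** *A cover by overrings is stable-preserving if and only if it satisfies (2).*

*Proof.* Assume (2), and let $x\in\bigcap_T(ET)^\star$. For $M=(E+Dx)/E$ we have $M_T=(ET+Tx)/ET\in\mathcal T$ for all $T$. Hence $M\in\mathcal T$ and $x\in E^\star$. The other inclusion is trivial.

Conversely, let $\Theta$ be stable-preserving, let $\mathcal T\ne\operatorname{Mod}D$, and suppose all $M_T\in\mathcal T$. If $D/I$ is a cyclic submodule of $M$, then $T/IT\in\mathcal T$ for all $T$. Therefore $I\neq0$ and $1\in\bigcap_T(IT)^\star=I^\star$. So every cyclic submodule of $M$ lies in $\mathcal T$, and hence so does $M$. ∎

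For a proper ideal $I$, let $\mathcal H_I$ be the class of modules with no nonzero map to the injective hull of $R/I$. This is a torsion class that does not contain $R/I$. Every nonzero submodule of the hull meets $R/I$, so:

(∗) If $(I:J)=I$, then $\mathcal H_I$ contains every module killed by $J$.

**Lemma 2.2.** *Conditions (2) and (3) are equivalent.*

*Proof.* If (3) fails for $I$, then $\mathcal H_I$ contains every $T/IT$ by (∗), so (2) fails.

Assume (3), and suppose that all $M_T\in\mathcal T$ but $M\notin\mathcal T$. Factoring out the largest submodule that belongs to $\mathcal T$, we may assume that $M\ne0$ has no nonzero submodule in $\mathcal T$. Take a nonzero cyclic submodule $R/I$. For every $T$ we have $R/I^T\subseteq T/IT\subseteq M_T$, so $R/I^T\in\mathcal T$. By (3), $R/I$ contains a nonzero quotient of some $R/I^T$, a contradiction. ∎

## 3. The topological criterion

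**Lemma 3.1.** *Condition (1) implies (3).*

*Proof.* Suppose (3) fails for $I$. Given $0\ne x\in R/I$ and $T\in\Theta$, choose $a\in I^T$ with $ax\ne0$. Since $a$ kills $T/IT$, flatness gives $(Rax)_T=0$. Thus
$$\emptyset\ne\operatorname{Supp}(Rax)\subseteq\operatorname{Supp}(Rx)\setminus\Delta_T.$$
The supports of the nonzero cyclic submodules of $R/I$ therefore form an escaping family. ∎

Call a nonempty closed set $Z$ *diffuse* if $Z\cap\Delta_T$ is nowhere dense in $Z$ for every $T\in\Theta$.

**Lemma 3.2.** *If $Z=V(I)$ is diffuse and $I$ is radical, then $(I:I^T)=I$ for all $T\in\Theta$.*

*Proof.* Let $x\notin I$. The nonempty open subset $Z\setminus V(x)$ of $Z$ contains a nonempty set $Z\setminus V(y)$ that misses $\Delta_T$. Then $y$ lies in every prime of $T/IT$, so $y^n\in I^T$ for some $n$. A prime in $Z\setminus V(y)$ does not contain $xy^n$, so $xy^n\notin I$. ∎

To prove $(3)\Rightarrow(1)$, it now suffices to build a diffuse set from an escaping family.

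**Lemma 3.3.** *Let $\mathcal S$ be a nonempty family of closed sets, and let $Y$ be a closed set meeting all of them. There is a closed $Z\subseteq Y$ meeting all of them such that every nonempty open subset of $Z$ contains $Z\cap S$ for some $S\in\mathcal S$.*

*Proof.* By compactness of $\operatorname{Spec}R$ and Zorn's lemma, there is a minimal closed $Z\subseteq Y$ meeting every member. If $U$ is nonempty and open in $Z$, then $Z\setminus U$ misses some member. ∎

### Independent covers

For $\Lambda\subseteq\Theta$ put $\Delta_\Lambda=\bigcup_{T\in\Lambda}\Delta_T$.

**Lemma 3.4.** *Let $\Theta$ be an independent cover of $D$, let $\Lambda\subseteq\Theta$ be compact, and let $Z\subsetneq\operatorname{Spec}D$ be closed. Then $Z\cap\Delta_\Lambda$ is closed.*

*Proof.* If $P\notin\Delta_\Lambda$, then $PT=T$ for all $T\in\Lambda$. By compactness, some finitely generated $J\subseteq P$ has $JT=T$ for all $T\in\Lambda$. So $V(J)$ is a constructible set containing $P$ and missing $\Delta_\Lambda$. Hence $Z\cap\Delta_\Lambda$ is closed in the constructible topology.

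Suppose $0\neq P\subseteq Q$ with $P\in\Delta_T$, and choose $S$ with $Q\in\Delta_S$. Then $P\in\Delta_S$, so $S=T$. Thus $Z\cap\Delta_\Lambda$ is also closed under specialization. A subset of a spectrum with these two properties is closed. ∎

**Proposition 3.5.** *For an independent cover, every proper closed set $Y$ that belongs to an escaping family contains a diffuse set. In particular, $(3)\Rightarrow(1)$.*

*Proof.* The members contained in $Y$ form an escaping family $\mathcal S$. Choose $Z\subseteq Y$ by Lemma 3.3.

Suppose $Z\cap\Delta_T$ has nonempty interior in $Z$. Then $Z\cap S\subseteq\Delta_T$ for some $S\in\mathcal S$. A member $S'\subseteq S\setminus\Delta_T$ would miss $Z$, which is impossible. So $Z\cap\Delta_T$ has empty interior. It is closed by Lemma 3.4, hence nowhere dense.

Every escaping family contains a proper closed set, since $(0)\in\Delta_T$. The last assertion therefore follows from Lemma 3.2. ∎

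### Compact covers

Without independence, $Z\cap\Delta_T$ need not be closed, and a different argument is needed. Call a closed set *big* if it contains a member of some escaping family. For each $T$, every big set has a big subset missing $\Delta_T$.

**Lemma 3.6.** *For any cover:*

* (a) *If $A$ is big and $N$ is closed and not big, then $A$ has a big subset missing $N$.*
* (b) *Every big set contains two disjoint big sets.*
* (c) *Any finite list of big sets, with repetitions allowed, can be shrunk to a list of pairwise disjoint big sets.*

*Proof.* (a) Otherwise $\{A'\cap N:A'\subseteq A\text{ big}\}$ is an escaping family, and $N$ is big.

(b) Let $A$ be big. Since the $\Delta_T$ cover the spectrum, the big subsets of $A$ have empty intersection. By compactness, finitely many of them, $A_1,\dots,A_n$, have empty intersection. Let $k$ be the largest index such that $B=A_1\cap\dots\cap A_k$ is big. Then $1\le k<n$, and $B\cap A_{k+1}$ is not big. By (a), $A_{k+1}$ has a big subset missing $B\cap A_{k+1}$. This subset is disjoint from $B$.

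(c) Treating the pairs one at a time, it suffices to consider two big sets $A,B$. If $A\cap B$ is big, apply (b) to it. Otherwise apply (a) to $A$ and $N=A\cap B$. ∎

**Proposition 3.7.** *Let $\Theta$ be compact and not scattered. There are pairwise disjoint nonempty closed sets $Z_c$, for $c\in\{0,1\}^{\mathbb N}$, with the following property. For every $T\in\Theta$, every nonempty open subset of $Z_c$ contains a nonempty clopen subset of $Z_c$ that misses $\Delta_T$.*

*In particular each $Z_c$ is diffuse, so $(3)\Rightarrow(1)$ for compact covers.*

*Proof.* Let $A$ be big. The open sets $U(I)$, with $V(I)$ a big subset of $A$, cover $\Theta$. So there are big sets $A_1,\dots,A_n\subseteq A$ such that each $\Delta_T$ misses one of them. Apply Lemma 3.6(c) to this list written twice. We obtain pairwise disjoint big sets $A_{i,\varepsilon}\subseteq A_i$, for $\varepsilon\in\{0,1\}$. Call $A_{i,\varepsilon}$ a *child of $A$ of colour $\varepsilon$*. Each $\Delta_T$ misses a child of each colour.

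Iterating from $\operatorname{Spec}R$ gives a finitely branching tree of nonempty closed sets, pairwise disjoint on each level. For $c\in\{0,1\}^{\mathbb N}$, let $\mathcal S_{c,n}$ be the set of nodes reached by $n$ steps of successive colours $c(0),\dots,c(n-1)$. Put
$$\mathcal S_c=\bigcup_n\mathcal S_{c,n},\qquad Y_c=\bigcap_n\ \bigcup_{A\in\mathcal S_{c,n}}A .$$
The sets $Y_c$ are closed and pairwise disjoint. By compactness along a branch, $Y_c$ meets every member of $\mathcal S_c$. Choose $Z_c\subseteq Y_c$ by applying Lemma 3.3 to $\mathcal S_c$.

Each $\mathcal S_{c,n}$ cuts $Z_c$ into finitely many disjoint nonempty closed sets, which are therefore clopen in $Z_c$. A nonempty open subset of $Z_c$ contains $Z_c\cap A$ for some $A\in\mathcal S_c$. Choose a child $A'\in\mathcal S_c$ of $A$ missing $\Delta_T$. Then $Z_c\cap A'$ is the required clopen set. ∎

### Proof of Theorem B

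The cover $\{R_{\mathfrak m}\}$ is homeomorphic to $\operatorname{Max}R$, so it is compact. Primitive idempotents of $R/I$ correspond to minimal nonempty clopen subsets of $V(I)$.

Suppose $R/I\ne0$ has no primitive idempotent. Then every nonempty clopen subset of $V(I)$ splits into two such subsets. Given $\mathfrak m$, one of the two does not contain $\mathfrak m$. Being closed, it misses all of $\Delta_{R_{\mathfrak m}}$. So the nonempty clopen subsets of $V(I)$ form an escaping family.

Conversely, suppose the cover is not scattered, and take $Z_c=V(I)$ from Proposition 3.7. A nonempty clopen subset of $Z_c$ meets some $\Delta_T$, and so it contains a strictly smaller nonempty clopen subset. Thus $R/I$ has no primitive idempotent.

In this situation each of the three listed conditions fails:

* The disjoint sets $Z_c$ supply $2^{\aleph_0}$ maximal ideals.
* $Z_c$ has an infinite strictly descending chain of clopen subsets. The chain remains strict on $\operatorname{Max}R$, because its successive differences are nonempty closed sets.
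* If a minimal prime $P$ of $I$ were isolated among the minimal primes, then $V(P)$ would have nonempty interior in $Z_c$. For $\mathfrak m\supseteq P$, the set $Z_c\cap\Delta_{R_{\mathfrak m}}$ would then be somewhere dense in $Z_c$. ∎

## 4. Length functions

Length functions commute with directed unions. A length function on $R$ restricts to one on $T$. By flatness, a length function $\lambda$ on $T$ gives a length function $\lambda^R(M)=\lambda(M_T)$ on $R$.

**Lemma 4.1.** *For every length function $\ell$ and flat epimorphism $R\to T$, we have $\ell\otimes T\le\ell$.*

*Proof.* Let $M'$ be the image of $M$ in $M_T$, and let $N$ be a finitely generated $R$-submodule of $M_T$. Since $(N/(N\cap M'))_T=0$, there are $f_1,\dots,f_n\in R$ with $f_iN\subseteq M'$ and $(f_1,\dots,f_n)T=T$.

Let $N_i$ consist of the elements of $N$ killed by a power of each of $f_1,\dots,f_i$. Then $N_0=N$, and $N_n=0$ because $M_T$ is a $T$-module. Multiplication by $f_i$ embeds $N_{i-1}/N_i$ in $(N_{i-1}\cap M')/(N_i\cap M')$. Summing over $i$ gives $\ell(N)\le\ell(N\cap M')\le\ell(M)$. Now take the supremum over $N$. ∎

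**Lemma 4.2.** *Let $\mu,\nu$ be length functions. Let $\mathcal E(\mu,\nu)$ be the class of modules on all of whose subquotients $\mu$ and $\nu$ agree. This is a torsion class. If $\mu\le\nu$, it contains every $N$ with $\mu(N)=\nu(N)<\infty$.*

*Proof.* A subquotient of an extension is an extension of subquotients. A finitely generated subquotient of a direct sum is a subquotient of a finite subsum. This proves the first claim. The second follows from additivity, since all the lengths involved are finite. ∎

For a nonempty family $(\mu_j)$ of length functions, define
$$\Big(\bigvee_j\mu_j\Big)(M)=\sup\sum_{i=1}^n\mu_{j_i}(M_i/M_{i-1}),$$
where the supremum runs over all finite chains $0=M_0\subseteq\dots\subseteq M_n=M$ and all choices of indices $j_i$.

This is a length function. For additivity along $N\subseteq M$, one inequality follows by concatenating chains. The other follows by intersecting a chain with $N$ and projecting it to $M/N$. The supremum condition holds because $M_i/M_{i-1}$ is the directed union of the modules $(M_i\cap N)/(M_{i-1}\cap N)$ with $N$ finitely generated. Clearly $\bigvee_j\mu_j$ is the least length function dominating all the $\mu_j$.

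**Proposition 4.3.** *Every compatible family $(\lambda_T)$ is the restriction of $\lambda=\bigvee_S\lambda_S^R$.*

*Proof.* Let $N$ be a $T$-module. Then $\lambda(N)\ge\lambda_T^R(N)=\lambda_T(N)$. For the reverse inequality we may assume $\lambda_T(N)<\infty$.

Fix $S\in\Theta$. Compatibility and Lemma 4.1 give
$$\lambda_S^R\otimes T=\lambda_T^R\otimes S\le\lambda_T^R .$$
Since $N_T=N$, the functions $\lambda_S^R\otimes T\le\lambda_S^R$ take the same finite value on $N$. By Lemma 4.2 they agree on every $R$-subquotient $Q$ of $N$. Hence $\lambda_S^R(Q)\le\lambda_T^R(Q)$ for all such $Q$. Summing along any chain gives $\lambda(N)\le\lambda_T(N)$. ∎

### End of the proof of Theorem A

$(2)\Rightarrow(4)$. By Proposition 4.3, only injectivity remains. We show that every $\ell$ equals $\ell'=\bigvee_T(\ell\otimes T)$, which depends only on the restrictions of $\ell$.

Lemma 4.1 gives $\ell'\le\ell$, so it suffices to consider $M$ with $\ell'(M)<\infty$. For each $T$,
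$$\ell(M_T)\le\ell'(M)<\infty\quad\text{and}\quad\ell'(M_T)\ge(\ell\otimes T)(M_T)=\ell(M_T).$$
By Lemma 4.2, every $M_T$ lies in the torsion class $\mathcal E(\ell',\ell)$. By (2), so does $M$. Hence $\ell(M)=\ell'(M)$.

$(4)\Rightarrow(2)$. For a torsion class $\mathcal T$, put
$$\mathcal T^+=\{M:M_T\in\mathcal T\text{ for all }T\in\Theta\}.$$
This is a torsion class. It contains $\mathcal T$, because $M_T$ is a quotient of a direct sum of copies of $M$. For each $T$, the two classes contain the same $T$-modules. Their singular length functions therefore have the same restrictions, and (4) gives $\mathcal T=\mathcal T^+$.

Finally, let $\Theta$ be compact and not scattered. Write the sets of Proposition 3.7 as $Z_c=V(I_c)$ with $I_c$ radical. For $B\subseteq\{0,1\}^{\mathbb N}$, let $\mathcal T_B$ be the torsion class generated by the modules $T/I_cT$ for all $c$ and $T$, together with the modules $R/I_c$ for $c\in B$. Then $\mathcal T_\emptyset\subseteq\mathcal T_B\subseteq\mathcal T_\emptyset^+$, so all the $\mathcal T_B$ have the same restrictions.

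If $c\notin B$, each generator of $\mathcal T_B$ is killed either by some $I_c^T$ or by an ideal comaximal with $I_c$. By Lemma 3.2 and (∗), we get $\mathcal T_B\subseteq\mathcal H_{I_c}$, so $R/I_c\notin\mathcal T_B$. Hence the $2^{2^{\aleph_0}}$ classes $\mathcal T_B$ are distinct. Over a domain all $I_c$ are nonzero, so these classes are proper and define stable semistar operations. ∎

## 5. Proof of Theorem C

(i)⇒(ii). Let $\mathcal L$ be the localizing subcategory generated by $\Theta$. It contains every bounded-above complex whose terms lie in $\mathcal L$, since such a complex is the homotopy colimit of its bounded brutal truncations. Using free resolutions, it therefore contains all $T$-modules. It also contains directed colimits of modules in $\mathcal L$, by the standard resolution
$$\cdots\to\bigoplus_{i\le j}M_i\to\bigoplus_iM_i\to\varinjlim M_i\to0.$$

Suppose $R\notin\mathcal L$. Then
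$$\mathcal S=\{V(I):\text{some }R/I\text{-module is not in }\mathcal L\}$$
is a nonempty family of nonempty closed sets. Take an $R/I$-module $M\notin\mathcal L$ and $T\in\Theta$. Since $M_T\in\mathcal L$, the kernel or the cokernel of $M\to M_T$ is not in $\mathcal L$. Hence some finitely generated submodule $N$ of that kernel or cokernel is not in $\mathcal L$. We have $IN=0$ and $N_T=0$. So $V(\operatorname{Ann}N)$ is a member of $\mathcal S$ contained in $V(I)\setminus\Delta_T$.

Thus $\mathcal S$ is escaping, contrary to (i). Therefore $R\in\mathcal L$ and $\mathcal L=\mathbf D(R)$.

(ii)⇒(iii). Let $\mathcal T$ be a torsion class of $A$-modules, and let $M$ be an $A$-module with all $M\otimes_RT\in\mathcal T$. The complexes $X$ for which all cohomology modules of $M\otimes_R^{\mathbf L}X$ lie in $\mathcal T$ form a localizing subcategory of $\mathbf D(R)$. It contains each $T$, hence it contains $R$. So $M\in\mathcal T$.

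(iii)⇒(iv) is trivial.

(iv)⇒(i). Let $\mathcal S$ be escaping, and let $I_Z$ be the radical ideal of $Z\in\mathcal S$. Put
$$A=R[x_Z:Z\in\mathcal S],\qquad \bar A=A/(x_Z^2,\ I_Zx_Z: Z\in\mathcal S).$$
Let $\mathcal T$ consist of the $A$-modules $N$ with the following property. For all $u\in N$ and $Z\in\mathcal S$, there is a chain $Z\supsetneq Z_1\supsetneq\dots\supsetneq Z_k$ in $\mathcal S$, with $k\ge1$, such that $x_{Z_1}\cdots x_{Z_k}u=0$. This is a torsion class: closure under extensions and direct sums follows by concatenating chains.

For such a chain, the component of $\bar A$ in multidegree $x_{Z_1}\cdots x_{Z_k}$ is $R/I_{Z_k}\ne0$. So $\bar A\notin\mathcal T$.

Given $Z$ and $T$, there is a member $Z_1\subsetneq Z$ missing $\Delta_T$: first avoid some $\Delta_S$ that meets $Z$, then avoid $\Delta_T$. Since $I_{Z_1}T=T$, the element $x_{Z_1}$ kills $\bar A\otimes_RT$. So $\bar A\otimes_RT\in\mathcal T$ for all $T$, and (iv) fails. ∎

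**Remark 5.1.** The same argument shows that the induced cover of $\bar A$ fails (2). Since $R$ is the quotient of $\bar A$ by a nil ideal, the two rings have the same spectrum, with the same subsets $\Delta_T$.

## 6. Proof of Theorem D

**Part (a).** The sum formula for singular $\ell$ gives (2), and hence (1) by Theorem A.

Conversely, let $\Theta$ be scattered, and let $\ell^\sharp$ be the length function $\sum_T\ell\otimes T$. If $M$ is not a torsion $D$-module, then $M$ and each $M_T$ contain a copy of $D$. In that case $\ell(M)=\ell^\sharp(M)=\infty$.

Let $M$ be a torsion module and $Q$ a subquotient of $M_T$. For $S\ne T$, flatness and independence give $S\otimes_DT\cong ST=K$, so $Q_S=0$. The map $Q\to Q_T$ thus becomes an isomorphism after tensoring with every member of $\Theta$, so it is an isomorphism. Hence $\ell(Q)=\ell^\sharp(Q)$. This shows $M_T\in\mathcal E(\ell,\ell^\sharp)$ for all $T$, and (2) gives $\ell(M)=\ell^\sharp(M)$.

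Compatibility here means only that $\lambda_T(K)$ does not depend on $T$. By Lemma 4.1, $\lambda_T(K)=\lambda_T(T)$ and $\ell(K)=\ell(D)$. The bijection now follows from (4).

**The topology $\tau$.** Let $\Theta$ be pre-Jaffard. We use two facts from [Sp2, Propositions 4.5, 4.8 and 6.1]. First, $\Theta^{(\alpha)}$ is an independent cover. Second, the derived sequence is given by $\Theta_0=\Theta$, intersections at limit ordinals, and
$$\Theta_{\alpha+1}=\{T\in\Theta_\alpha:\Theta_\alpha\setminus\{T\}\text{ is not compact}\}.\tag{6.1}$$

Let $\pi$ send a nonzero prime $P$ to the unique $T\in\Theta$ with $P\in\Delta_T$. For $I\ne0$, the set $\pi(V(I))=\Theta\setminus U(I)$ is Zariski closed, hence compact.

We claim that $\Lambda\subseteq\Theta$ is compact if and only if $Z\cap\pi^{-1}(\Lambda)$ is closed for every proper closed set $Z$. One direction is Lemma 3.4. For the other, note that for every $I\neq0$ the set
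$$\Lambda\setminus U(I)=\pi\big(V(I)\cap\pi^{-1}(\Lambda)\big)$$
is compact. So every cover of $\Lambda$ by basic open sets has a finite subcover.

By the claim, the compact subsets are the closed sets of a $T_1$ topology $\tau$. Moreover, $\pi:Z\to(\Theta,\tau)$ is continuous and closed for every proper closed $Z$. By (6.1), the $\Theta_\alpha$ are the Cantor–Bendixson derivatives of $(\Theta,\tau)$.

A diffuse set $Z$ is proper, since each $\Delta_T$ is dense in $\operatorname{Spec}D$. If $T$ were $\tau$-isolated in $\pi(Z)$, then $Z\cap\Delta_T$ would be nonempty and open in $Z$. Hence:

(∗∗) If $Z$ is diffuse, then $\pi(Z)$ has no $\tau$-isolated point.

**Part (b).** Suppose $\mathcal S$ is escaping for $\Theta^{(\alpha)}$, and choose $Y\in\mathcal S$ missing $\Delta_{T_\alpha}$. Then $Y$ is proper and misses $\Delta_T$ for every $T\in\Theta_\alpha$. So the members of $\mathcal S$ inside $Y$ form an escaping family for $\Theta$. By Proposition 3.5, $Y$ contains a diffuse set $Z$. But $\pi(Z)$ lies in $\Theta\setminus\Theta_\alpha$, which is a scattered subspace of $(\Theta,\tau)$. This contradicts (∗∗).

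**Part (c).** Suppose that every $\Theta(d)=\pi(V(d))$ is $\tau$-scattered. Every proper closed set lies in some $V(d)$ with $d\neq 0$, so by (∗∗) there is no diffuse set. By Proposition 3.5, $\Theta$ is scattered, hence stable-preserving.

Conversely, suppose some $\Theta(d)$ is not $\tau$-scattered. It then contains a nonempty $\tau$-closed set $\Lambda$ without isolated points. The sets $V(d)\cap\Delta_T$, for $T\in\Lambda$, are nonempty and closed. Apply Lemma 3.3 to them, with $Y=V(d)\cap\pi^{-1}(\Lambda)$. We obtain a closed set $Z$ with $\pi(Z)=\Lambda$ in which every nonempty open subset contains a whole fibre of $\pi|_Z$.

If a fibre $Z\cap\Delta_T$ had nonempty interior in $Z$, it would therefore be open. Then $\Lambda\setminus\{T\}=\pi(Z\setminus\Delta_T)$ would be $\tau$-closed, making $T$ isolated in $\Lambda$. So the fibres, being closed, are nowhere dense, and $Z$ is diffuse. By Lemma 3.2 and Theorem A, $\Theta$ is not stable-preserving. ∎

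## 7. Examples

We use the Jaffard–Kaplansky–Ohm theorem [FS, Chapter III]. For every lattice-ordered abelian group $G$ there are a Bézout domain $D$ and a surjective homomorphism $v:K^\times\to G$ with $D\setminus\{0\}=v^{-1}(G_{\ge0})$. Greatest common divisors correspond to meets.

Let $W$ be the set of finite sequences of natural numbers. Write $tn$ for the sequence $t$ followed by $n$.

### Example 7.1: a stable-preserving family with a constant derived sequence

The gluing below is modelled on the Arhangel'skiĭ–Franklin space [AF]. Let $X$ be the topological disjoint union of the convergent sequences $X_t=\{t\}\times(\mathbb N\cup\{\infty\})$, for $t\in W$. Let $G$ be the group of compactly supported continuous functions $X\to\mathbb Z$, ordered pointwise, and let $D$ be the associated domain.

The nonzero primes of $D$ are the centres $\mathfrak m_x$ of the valuations $d\mapsto v(d)(x)$, for $x\in X$. Indeed, let $P\ne0$ be prime. The supports of the functions $v(d)$, for $0\ne d\in P$, are nonempty compact sets, closed under finite intersections. So $P\subseteq\mathfrak m_x$ for some $x$. Given nonzero $d\in P$ and $e\in\mathfrak m_x$, write $d=d'd''$, where $v(d')$ is the part of $v(d)$ on the support of $v(e)$. Then $d''\notin\mathfrak m_x$, so $d'\in P$. Since $d'$ divides a power of $e$, we get $e\in P$.

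Thus $D$ is one-dimensional with countably many maximal ideals, and $\{D_{\mathfrak m}\}$ is scattered by Theorem B. Any partition of $X$ into finite blocks gives an independent cover by semilocalizations. Such a cover is also scattered, since an escaping family for it would be escaping for $\{D_{\mathfrak m}\}$.

Let $\Theta$ come from the blocks
$$B_\emptyset=\{(\emptyset,\infty)\},\qquad B_{tn}=\{(t,n),(tn,\infty)\}.$$

*The cover $\Theta$ is compact.* A compact set $C\subseteq X$ meets only finitely many $X_s$. So the union of the blocks meeting $C$ adds only finitely many points to $C$ inside each $X_t$, and this union is closed. The sets $U(dD)$, for $d\ne0$, form a basis of $\Theta$. Hence the projection $X\to\Theta$ is continuous for the Zariski topology. The complement of each $U(dD)$ is the image of the support of $v(d)$, so it is compact. It follows that $\Theta$ is compact, and hence pre-Jaffard.

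*No point of $\Theta$ is $\tau$-isolated.* The set $X_t$ is a proper closed subset of $\operatorname{Spec}D$, and $B_t\cap X_t=\{(t,\infty)\}$. This point is not Zariski open in $X_t$, because an element outside $\mathfrak m_{(t,\infty)}$ lies outside $\mathfrak m_{(t,n)}$ for all large $n$.

Consequently $\Theta_\alpha=\Theta$ and $\Theta^{(\alpha)}=\{D\}$ for all $\alpha$, so [Sp2, Theorem 7.5] applied to $\Theta$ gives only the trivial decomposition. Nevertheless $\Theta$ is stable-preserving, and every length function with $\ell(D)=\infty$ decomposes along it.

### Example 7.2: an independent cover that is not compact

Keep the same $D$ and fix $s\ne t$ in $W$. Take the blocks $\{(s,n),(t,n)\}$ for $n\in\mathbb N$, and make all other blocks singletons. Let $v(e)$ be the indicator function of $X_t$, and let $v(d_n)$ be that of $\{(s,k):n\le k\le\infty\}$.

The open sets $U(eD)$ and $U(d_nD)$, for $n\in\mathbb N$, cover the resulting family. Any finite number of them misses the block $\{(s,k),(t,k)\}$ for large $k$. So this complete independent family of flat overrings is not compact.

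### Example 7.3: a stable-preserving cover that is not scattered

Let $G=\bigoplus_{\emptyset\neq t\in W}\mathbb Ze_t$. Call $t$ a *leading node* of $g\in G$ if $g(t)\neq0$ and $g$ vanishes at all nonempty proper initial segments of $t$. Declare $g\ge0$ if its coefficients at all leading nodes are positive. This is a lattice-ordered group (cf. [CHH]): $g\vee0$ is the part of $g$ on its positive leading nodes and their extensions.

Let $D$ be the associated domain, and choose $a_t$ with $v(a_t)=e_t$. If $s$ extends $t$, then $a_s$ divides $a_t$. Two nonzero elements $d,d'\in D$ are comaximal if every leading node of $v(d)$ is incomparable with every leading node of $v(d')$.

For $f\in\mathbb N^{\mathbb N}$, write $t\le f$ if each entry of $t$ is at most the corresponding entry of $f$. Put
$$T_f=D[a_t^{-1}:t\not\le f].$$
For a prime $P$, the set $\{t:a_t\in P\}$ is a chain, so it is bounded by some $f$. Hence $\Theta=\{T_f\}$ is a cover. It is not scattered: the sets $V(a_t)$ form an escaping family, since $V(a_{tn})$ misses $\Delta_{T_f}$ for large $n$.

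We verify (3). It is trivial for $I=0$, so let $I$ be nonzero and proper. Consider the tree
$$W_I=\{\emptyset\}\cup\{t:I+a_tD\ne D\}.$$

Suppose first that $W_I$ is finitely branching. Then it is bounded by some $f$. Every $a_t$ inverted in $T_f$ is a unit modulo $I$, so $I^{T_f}=I$ and $(I:I^{T_f})=D\ne I$.

Otherwise some $t$ has infinitely many children in $W_I$. Reading the coefficients of $v$ along the initial segments of $t$ gives a valuation $w_t$ with values in $\mathbb Z^{|t|}$, ordered lexicographically. Let $P_t$ be its centre on $D$, with $P_\emptyset=0$. An element outside $P_t$ is comaximal with all but finitely many $a_{tn}$. Hence $I\subseteq P_t$.

Replace $t$ by its shortest initial segment with $I\subseteq P_t$. Then $t\ne\emptyset$, and $t$ is a leading node of $v(c)$ for some $c\in I$, say with coefficient $m$. Write $c=c'c''$, where $v(c')$ is the part of $v(c)$ on $t$ and its extensions. Then $c''\in D\setminus P_t$.

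If $y$ is a product of $m+1$ nonzero elements of $P_t$, then $w_t(y)>w_t(c')$. So $v(y/c')$ has a positive leading node that is an initial segment of $t$. Its other leading nodes are incomparable with $t$, and there it agrees with $v(y)$. Hence $c'$ divides $y$. Thus $c''P_t^{m+1}\subseteq I$ while $c''\notin I$, which forces $(I:P_t)\ne I$. For any $f$ with $t\le f$ we have $P_t\in\Delta_{T_f}$, so $I^{T_f}\subseteq P_t$. Therefore $(I:I^{T_f})\ne I$.

So $\Theta$ is stable-preserving. By Remark 5.1, another ring has a cover with the same spectrum and the same sets $\Delta_T$ for which (2) fails. Hence, for arbitrary covers of commutative rings, criterion (3) cannot be replaced by any condition on the spectrum and the sets $\Delta_T$ alone.
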